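\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\p{\partial}

\begin{document}

\title{Rigorous lower bounds on the tails of the heat and sound peaks
in the Fermi-Pasta-Ulam chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Fermi-Pasta-Ulam chain support the anomalous scaling
predicted by nonlinear fluctuating hydrodynamics. We prove lower bounds with the
predicted exponents for the Hamiltonian dynamics at any temperature. Whenever
$V(r)+Pr$ is asymmetric, the heat and sound correlations together carry, in a
time-integrated sense, a weight of order at least $t^{-2/3}$ at ballistic
distances from their own peaks. This is the tail of a L\'evy walk of index $5/3$.
No noise is added, and no ergodicity, clustering or scaling form is assumed. For
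symmetric potentials we prove an inequality that corresponds to the index $3/2$.
We also show that the predicted damping rates force side peaks in the heat and
sound correlations, and we obtain the Fibonacci relation between exponents as an
inequality. The bounds concern absolute values of the correlations and do not
identify the scaling functions.
\end{abstract}

\maketitle

\section{Introduction}

Momentum conserving chains of oscillators are believed to violate Fourier's law
\cite{LLP03,dhar08}. The anomaly can be studied in equilibrium, through the
space-time correlations of the conserved fields. These separate into a heat peak
at rest and two travelling sound peaks. Nonlinear fluctuating hydrodynamics
\cite{beijeren,spohn14} predicts that generically the sound peaks have the
Kardar-Parisi-Zhang (KPZ) form and the heat peak has a L\'evy form. The exponents
are linked by the rule $z'=1+1/z$, which generates the Fibonacci family of
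\cite{popkov}.

Das, Dhar, Saito, Mendl and Spohn \cite{das} tested these predictions by molecular
dynamics for the Fermi-Pasta-Ulam (FPU) chain. Their heat peaks fit the L\'evy
index $5/3$ for asymmetric potentials and $3/2$ for a symmetric one. They also
found an asymmetric sound peak, and small extra peaks at the edges of the heat
correlation. The exponents of the symmetric chain are still disputed \cite{LLP26}.

L\'evy scaling has been proved for harmonic chains with conservative noise
\cite{JKO,SSS}. For deterministic dynamics the closest work is that of Doyon
\cite{doyon}. Extending the method of Mazur \cite{mazur} and Prosen \cite{prosen},
he projects currents on products of two conserved fields and obtains the KPZ,
L\'evy and Fibonacci exponents as bounds. His argument assumes scaling forms for
the two-point functions and matching clustering of dynamical three-point
functions. Neither property is known for the FPU chain.

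We use the same kind of projection but remove these assumptions. The main new
point is that the width of each peak is bounded by the far tails of the
correlations. The reason is that the stretch current is itself conserved, so that
the three modes share only two non-conserved currents. Small tails would therefore
make the sound peaks narrow. A narrow sound peak, however, carries energy over long
distances and produces a large tail. The two effects balance at the exponent $2/3$.

We now fix the setting. The stretches and momenta, indexed by $x\in\mathbb Z$, obey
\begin{equation}\label{eom}
\dot r(x)=p(x+1)-p(x),\qquad \dot p(x)=V'(r(x))-V'(r(x-1)),
\end{equation}
with $V(r)=k_2r^2/2+k_3r^3/3+k_4r^4/4$ and $k_4>0$. Put $U(r)=V(r)+Pr$ and
$h=p^2/2+U(r)$. In equilibrium at temperature $T>0$ and pressure $P$, the sites are
independent with density proportional to $e^{-h/T}$. For the construction of the
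infinite dynamics see \cite{LLL,BM}. We use only that it solves (\ref{eom}), is
stationary in space and time, and has this law at each time. Every limit point of
the equilibrium dynamics on large rings has these properties.

The function $U$ is even about some point exactly when
\[
P=P_*\equiv\frac{k_2k_3}{3k_4}-\frac{2k_3^3}{27k_4^2}.
\]
Set IV of \cite{das} has $P=P_*$, and the other four sets have $P\ne P_*$.

The normal modes $\phi_\alpha$, $\alpha=-,0,+$, are centered orthonormal linear
combinations of $r,p,h$, with velocities $c_\alpha=-c,0,c$ (see the Appendix). They
satisfy $\dot\phi_\alpha(x)=j_\alpha(x)-j_\alpha(x+1)$, where $j_\alpha(x)$ is a
centered polynomial in the variables at $x-1$ and $x$. Their correlations and
diagonal couplings are
\[
C_{\alpha\alpha}(x,t)=\la\phi_\alpha(x,t)\phi_\alpha(0,0)\ra,\qquad
G^\gamma_{\alpha\alpha}=\frac12\sum_{y,y'}
\big\la(j_\gamma-c_\gamma\phi_\gamma)(0)\,\phi_\alpha(y)\phi_\alpha(y')\big\ra .
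\]
We need three static facts, which are proved in the Appendix. First,
$G^0_{++}>0$ in every state. Second,
\begin{equation}\label{rp}
r-\la r\ra=\sum_\alpha a_\alpha\phi_\alpha,\qquad
p=-\sum_\alpha a_\alpha c_\alpha\phi_\alpha,
\end{equation}
with $a_\pm\neq0$. Third, $a_0\ne0$ if and only if $P\ne P_*$.

For $P\ne P_*$ the forms tested in \cite{das} are
\begin{equation}\label{forms}
C_{\pm\pm}\simeq\frac1{(\lambda_st)^{2/3}}
f_{\rm KPZ}\Big[\frac{x\mp ct}{(\lambda_st)^{2/3}}\Big],\qquad
C_{00}\simeq\frac1{(\lambda_et)^{3/5}}
f^{5/3}_{\rm LW}\Big[\frac{x}{(\lambda_et)^{3/5}}\Big].
\end{equation}
Here $f^z_{\rm LW}$ has Fourier transform $e^{-|k|^z}$ and is cut off at the sound
peaks. For $P=P_*$ the tested forms are a diffusive Gaussian and $f^{3/2}_{\rm LW}$.

\section{Bounds on the Correlation Functions}

For $\delta>0$ define the tail weight of mode $\alpha$ by
\begin{equation}\label{tail}
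m_\alpha(t)=\sum_{|x-c_\alpha t|>\delta t}
\Big(\frac xt-c_\alpha\Big)^2|C_{\alpha\alpha}(x,t)| .
\end{equation}
For a Gaussian or KPZ peak this is smaller than any power of $t$. For a L\'evy peak
of index $z<2$, cut off at $\pm ct$, it is of order $t^{1-z}$.

Below, $t_0\ge1$ is an arbitrary fixed time. The letter $K$ denotes positive
constants that may change from line to line. They may depend on the chain, the
state, $t_0$ and the exponents, but not on the running lengths and times.

{\bf Case I: asymmetric potential.} Our main result makes no dynamical assumption.

\begin{theorem}\label{thm1}
Let $P\neq P_*$.

(a) For every $\theta\in(0,1/3)$ there is a $\delta>0$, independent of $t_0$, such
that for all large $\tau$
\begin{equation}\label{main}
\int_{t_0}^\tau\big[m_-(t)+m_0(t)+m_+(t)\big]\,t^{-\theta}dt\ \ge\
K^{-1}\tau^{1/3-\theta}.
\end{equation}
In particular, $\limsup_{t\to\infty}t^{2/3}[m_-(t)+m_0(t)+m_+(t)]>0$.

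(b) Suppose that for some $\beta>1/2$ and every $\delta>0$ the three tail weights
are $O(t^{-\beta})$. Then
\begin{equation}\label{front}
\limsup_{t\to\infty}\ t^{2/3}\sum_{|x-ct|\le ct/2}
\big(|C_{00}(x,t)|+|C_{--}(x,t)|\big)>0 .
\end{equation}
\end{theorem}

Thus the tails are at least as heavy as those of a L\'evy walk of index $5/3$.
Unless they are much heavier, such a weight is already present around the sound
front. The order in (\ref{front}) is exactly the one given by (\ref{forms}).

{\bf Case II: symmetric potential.} Let $M(t)=\sum_xx^2|C_{00}(x,t)|$.

\begin{theorem}\label{thm2}
Let $P=P_*$. For every $\theta\in(0,1/3)$ there is a $\delta>0$, independent of
$t_0$, such that for all large $\tau$
\begin{equation}\label{even}
\Big[1+\int_{t_0}^\tau M(t)\,t^{-2-\theta}dt\Big]^2
\Big[1+\int_{t_0}^\tau[m_-(t)+m_+(t)]\,t^{-\theta}dt\Big]\ge K^{-1}\tau^{1-3\theta}.
\end{equation}
\end{theorem}

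Suppose that $m_\pm=O(t^{-\beta})$ for every $\delta$, with $0<\beta\le1$. Taking
$\theta$ small in (\ref{even}) shows that $M(t)$ is not $O(t^{1+\kappa})$ for any
$\kappa<\beta/2$. For $\beta=1$ the threshold is $t^{3/2}$, the second moment of a
L\'evy walk of index $3/2$. Nothing is assumed here about the width or shape of the
sound peaks.

{\bf Case III: prescribed damping rates.} Upper bounds on the damping tell us which
mode carries a tail, and where. Put
\[
f_\alpha(k,t)=1-\sum_x\cos[k(x-c_\alpha t)]\,C_{\alpha\alpha}(x,t),
\]
where the series converges at least locally in $L^2(dk)$. We say that mode $\alpha$
has damping exponent at least $z\in(1,2]$ if $f_\alpha(k,t)\le K|k|^zt$ for all $k$
and $t>0$. We shall see that $0\le f_\alpha\le\min(2,Kk^2t^2)$ always holds, so only
small $k$ and large $t$ matter. The forms (\ref{forms}) have $z_\pm=3/2$ and
$z_0=5/3$.

\begin{theorem}\label{thm3}
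Let $\gamma\ne\alpha$ and $G^\gamma_{\alpha\alpha}\ne0$. Suppose that the two modes
have damping exponents at least $z_\alpha$ and $z_\gamma$, and that $\theta>0$
satisfies $(1-\theta)z_\alpha+z_\gamma>3$. Then for all large $\tau$, with
$\ell=\tau^{1/z_\alpha}$,
\begin{equation}\label{side}
\int_{2\ell/c}^\tau dt\;t^{-\theta}\sum_{|x-c_\alpha t|\le\ell}|C_{\gamma\gamma}(x,t)|
\ \ge\ \frac{\tau^{1-\theta}}{K\ell}.
\end{equation}
In particular, $\sum_{|x-c_\alpha t|\le ct/2}|C_{\gamma\gamma}(x,t)|$ is not
$o(t^{-1/z_\alpha})$.
\end{theorem}

This has three consequences.

(i) \emph{The Fibonacci relation holds as an inequality.} Assume only that
$\gamma\neq\alpha$, that $G^\gamma_{\alpha\alpha}\ne0$, and that mode $\alpha$ has
damping exponent at least $z_\alpha$. If
$\sum_x|x-c_\gamma t|^z|C_{\gamma\gamma}(x,t)|=O(t)$ with $z\le2$, then
\[
z\le1+1/z_\alpha .
\]
Indeed, suppose $z>1+1/z_\alpha$, so that $z+z_\alpha>3$. Since $1-\cos y\le2|y|^z$
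and $\sum_xC_{\gamma\gamma}=1$, mode $\gamma$ has damping exponent at least $z$. The
last sum in Theorem~\ref{thm3} is then $O(t^{1-z})$, a contradiction.

(ii) \emph{The edge peaks of the heat correlation persist.} Take $\alpha=+$ and
$\gamma=0$ in Theorem~\ref{thm3}. If $|C_{00}|\le Kt^{-\kappa}$ for
$|x-ct|\le ct/2$, with $\kappa>1$, the left side of (\ref{side}) is at most
$K\ell^{2-\kappa}$. Letting $\theta\to0$ gives $\kappa\le3-z_+$. For
$(z_+,z_0)=(3/2,5/3)$ this means $\kappa\le3/2$, whereas the L\'evy form has height
$t^{-5/3}$ in this region. For $(z_+,z_0)=(2,3/2)$ every $\kappa>1$ is excluded,
whereas the L\'evy form has height $t^{-3/2}$.

(iii) \emph{The sound correlation has weight far behind its peak.} Take $\alpha=0$,
$\gamma=+$ and $(z_+,z_0)=(3/2,5/3)$. Suppose $G^+_{00}\neq0$, as in the values
tabulated for the four asymmetric sets of \cite{das}. Then the absolute mass of
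$C_{++}$ in $|x|\le ct/2$ is not $o(t^{-3/5})$. Hence
\[
\limsup_{t\to\infty}\ t^{-7/5}\sum_x(x-ct)^2|C_{++}(x,t)|>0,
\]
while the second moment of the KPZ form grows only as $t^{4/3}$.

The rest of this section proves the three theorems.

{\bf Spectral measures.} By stationarity, every centered square integrable
observable $g$ has a representation
$g(x,t)=\int e^{i(kx-\omega t)}Z_g(dk,d\omega)$, with $k\in[-\pi,\pi)$. Its spectral
measure is $S_g(A)=\la|Z_g(A)|^2\ra$. For $g=\phi_\alpha$ we write
$Z_\alpha,S_\alpha$, and we put $\nu_\alpha=\omega-c_\alpha k$.

We extend $S_\alpha$ and $S_p$ periodically to all real $k$. For a Schwartz function
$W$ with transform $\hat W=\int We^{i(kx-\omega t)}dx\,dt$, Poisson summation gives
\begin{equation}\label{poisson}
\int dt\sum_xW(x,t)\,C_{\alpha\alpha}(x,t)=\int_{\mathbb R^2}\hat W\,dS_\alpha .
\end{equation}
The conservation law reads
\begin{equation}\label{cont}
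\omega Z_\alpha=i(1-e^{ik})Z_{j_\alpha}.
\end{equation}
At equal times the sites are independent. So the $k$-marginal of $S_\alpha$ is
$dk/2\pi$, and that of $S_{j_\alpha}$ has a bounded density. Therefore
\begin{equation}\label{static}
\int_\omega\nu_\alpha^2\,S_\alpha(dk,d\omega)\le Kk^2dk,\qquad
\int_\omega(1-\cos\nu_\alpha t)\,S_\alpha(dk,d\omega)=f_\alpha(k,t)\frac{dk}{2\pi}.
\end{equation}
This proves $0\le f_\alpha\le\min(2,Kk^2t^2)$. Letting $k\to0$ shows that
$\sum_xC_{\alpha\alpha}(x,t)=1$ whenever the sum converges absolutely.

For a length $\ell>0$ and a time $s>0$ define
\begin{align*}
F_\alpha(\ell,s)&=\ell\int_{|k|\le1/\ell}\min(1,s^2\nu_\alpha^2)\,dS_\alpha,\\
D_{\gamma|\alpha}(\ell,s)&=\ell^3s\int_{|k|\le1/\ell,\ |\nu_\alpha|\le1/s}
\nu_\gamma^2\,dS_\gamma .
\end{align*}
The first measures how much a wave packet of size $\ell$ changes in its own frame
during a time $s$. The second is a finite-time Green-Kubo coefficient for mode
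$\gamma$, observed in the frame of mode $\alpha$.

The average of $1-\cos\nu t$ over $t\in[s/2,s]$ lies between two positive multiples
of $\min(1,s^2\nu^2)$. Writing $\bar f_\alpha(k)$ for the same average of
$f_\alpha(k,t)$, we get
\begin{equation}\label{Ff}
K^{-1}F_\alpha(\ell,s)\le\ell\int_{|k|\le1/\ell}\bar f_\alpha(k)\,dk
\le KF_\alpha(\ell,s).
\end{equation}
We also have
\begin{align}
&F_\alpha(\ell,s)\le\min(1,Ks^2/\ell^2),\label{triv}\\
&D_{\gamma|\alpha}(\ell,s)\le K\ell^2F_\gamma(\ell,s)/s\qquad(s\le\ell),\label{DF}\\
&\ell^2F_\alpha(\ell,s)\le K+4\sum_{s'}s'D_{\alpha|\alpha}(\ell,s')\qquad(s\ge1),
\label{FD}
\end{align}
where $s'$ runs over those of $s,s/2,s/4,\dots$ that are at least $1$. The bound
(\ref{triv}) follows from (\ref{static}). For (\ref{DF}), note that
$s|\nu_\gamma|\le1+2c$ on the domain of integration. For (\ref{FD}), the region
$|\nu_\alpha|\le1/s$ contributes $sD_{\alpha|\alpha}(\ell,s)$. On each shell
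$1/(2s')<|\nu_\alpha|\le1/s'$ we use $1\le4s'^2\nu_\alpha^2$. On the remainder
$1\le4\nu_\alpha^2$, and (\ref{static}) applies.

The first equation in (\ref{eom}) reads $\omega Z_r=i(e^{ik}-1)Z_p$. With
(\ref{rp}) it becomes
\[
\sum_\alpha a_\alpha\nu_\alpha Z_\alpha=i(e^{ik}-1-ik)Z_p .
\]
This holds on every period in $k$, and the factor on the right has modulus at most
$k^2/2$. Let $\mathcal I=\{\alpha:a_\alpha\ne0\}$. This set contains all three modes
if $P\ne P_*$, and the two sound modes if $P=P_*$. Solving for one term and using
the triangle inequality gives
\begin{equation}\label{linear}
D_{\alpha|\alpha}(\ell,s)\le
K\sum_{\gamma\in\mathcal I,\ \gamma\ne\alpha}D_{\gamma|\alpha}(\ell,s)+Ks/\ell^2
\qquad(\alpha\in\mathcal I).
\end{equation}

{\bf One mode in the frame of another.} Fix a smooth even function
$0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\begin{lemma}\label{lem1}
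For $\gamma\ne\alpha$ and $s\ge\ell$,
\[
D_{\gamma|\alpha}(\ell,s)\le K\sup_{0<\ell'\le\ell}\ell'F_\gamma(\ell',\ell')
+K\int_{2\ell/c}^sdt\sum_{|x-c_\alpha t|\le\ell}|C_{\gamma\gamma}(x,t)| .
\]
The integral is omitted if $s<2\ell/c$.
\end{lemma}

\begin{proof}
Choose an even smooth $w$, supported in $[-1,1]$, with $\hat w\ge0$ everywhere and
$\hat w\ge1$ on $[-1,1]$. A multiple of the convolution square of a positive even
bump will do. Put
\[
W(x,t)=(\ell s)^{-1}w\big((x-c_\alpha t)/\ell\big)\,w(t/s).
\]
Then $\hat W=\hat w(\ell k)\hat w(s\nu_\alpha)$, so
$D_{\gamma|\alpha}\le\ell^3s\int\nu_\gamma^2\hat W\,dS_\gamma$. Split $W=W_1+W_2$
with $W_1=\chi(ct/2\ell)W$.

Since $\ell\le s$, the functions $\ell sW_1(\ell x,\ell t)$ have uniformly bounded
supports and derivatives. Hence
$|\hat W_1|\le K(\ell/s)(1+\ell|k|+\ell|\nu_\gamma|)^{-5}$. Let
$\ell_n=2^{-n}\ell$. The integral of $\nu_\gamma^2\,dS_\gamma$ over
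$|k|,|\nu_\gamma|\le1/\ell_n$ is at most $\ell_n^{-3}F_\gamma(\ell_n,\ell_n)$. So
$W_1$ contributes at most $K\sum_{n\ge0}2^{-n}\ell_nF_\gamma(\ell_n,\ell_n)$.

The function $\nu_\gamma^2\hat W_2$ is the transform of
$-(\p_t+c_\gamma\p_x)^2W_2$. This is bounded by $K/(\ell^3s)$ and supported in
$|x-c_\alpha t|\le\ell$, $2\ell/c\le|t|\le s$. Now apply (\ref{poisson}) and
$C_{\gamma\gamma}(-x,-t)=C_{\gamma\gamma}(x,t)$.
\end{proof}

On the strip in Lemma~\ref{lem1} we have $|x-c_\gamma t|\ge ct/2$. Thus, for
$\delta<c/2$,
\begin{equation}\label{strip}
\sum_{|x-c_\alpha t|\le\ell}|C_{\gamma\gamma}(x,t)|\le4c^{-2}m_\gamma(t)
\qquad(t\ge2\ell/c).
\end{equation}

{\bf Mode coupling.} Next we project a current on the intensity of a single wave
packet. This is a local version of the quadratic charges of \cite{prosen,doyon}.
With a single packet, H\"older's inequality can replace the clustering assumption.

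\begin{lemma}\label{lem2}
Let $G^\gamma_{\alpha\alpha}\neq0$, $\theta\in(0,1)$ and $L\ge1$. There are
constants $K$ and $\ell_0$ with the following property. If $\ell\ge\ell_0$,
$\tau\ge1$, $B\ge1$ and
\[
F_\alpha(\ell,s)\le Ls/\tau,\qquad D_{\gamma|\alpha}(\ell,s)\le Bs^\theta
\qquad(1\le s\le\tau),
\]
then $\tau^{1-\theta}\le K\ell B$.
\end{lemma}

\begin{proof}
Take a real even Schwartz function $\psi$ with $\int\psi^2=1$, whose transform is
nonnegative and supported in $[-1/2,1/2]$. For $\ell\ge1$ and real $y$ put
\[
X(y,t)=\ell^{-1/2}\sum_x\psi\big((x-y)/\ell\big)\phi_\alpha(x,t),\qquad
q(y,t)=X(y,t)^2-1 .
\]
Poisson summation gives $\la X^2\ra=1$. At each time $X$ is a normalized weighted sum
of independent, identically distributed centered variables with all moments. So its
moments are bounded uniformly in $\ell,y,t$.

As a function of $y$, each product $\psi((x-y)/\ell)\psi((x'-y)/\ell)$ contains only
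wave numbers $|k|\le1/\ell<\pi$. By the sampling theorem, $Z_q$ is supported in
$|k|\le1/\ell$, and $q(y,t)=\int e^{i(ky-\omega t)}dZ_q$ holds for all real $y$.
Likewise $X(y,t)=\ell^{1/2}\int\hat\psi(\ell k)e^{i(ky-\omega t)}dZ_\alpha$, with
$|k|\le\pi$.

We first show that the intensity $q$ moves with the packet. Let $X=X(0,0)$ and
$X'=X(c_\alpha t,t)$. For $0\le t\le s$ and $1\le s\le\tau$,
\[
\|X'-X\|_2^2\le KF_\alpha(\ell,s)\le Ks/\tau .
\]
With $\epsilon=\theta/2$, H\"older's inequality gives
\[
\|X'^2-X^2\|_2\le\|X'-X\|_2^{1-\epsilon}\,
\big\||X'-X|^\epsilon(X'+X)\big\|_{2/\epsilon}\le K(s/\tau)^{(1-\epsilon)/2}.
\]
The square of the left side equals $2\int(1-\cos\nu_\alpha t)\,dS_q$. Averaging over
$t\in[s/2,s]$, we obtain
\begin{equation}\label{leak}
S_q\{|\nu_\alpha|>1/(2s)\}\le K(s/\tau)^{1-\theta/2}\qquad(1\le s\le\tau).
\end{equation}

Let $S_{\gamma q}(A)=\la Z_\gamma(A)\overline{Z_q(A)}\ra$ and
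\[
\Omega=\int_{|k|\le1/\ell}{\rm sgn}(k)\,\nu_\gamma\,dS_{\gamma q}.
\]
The integral converges absolutely by (\ref{static}) and the Cauchy-Schwarz
inequality. By (\ref{cont}),
$\nu_\gamma Z_\gamma=k(Z_{j_\gamma}-c_\gamma Z_\gamma)+O(k^2)Z_{j_\gamma}$, where
the $O(k^2)$ factor does not depend on $\omega$. Integrating over $\omega$ therefore
leaves only equal-time averages. If $g(x)$ is a centered polynomial in the variables
at $x-1$ and $x$, independence gives
\[
\la g(x)q(0,0)\ra=\ell^{-1}\sum_{y,y'\in\{x-1,x\}}\psi(y/\ell)\psi(y'/\ell)\,
\la g(x)\phi_\alpha(y)\phi_\alpha(y')\ra .
\]
Replacing $\psi(y/\ell)\psi(y'/\ell)$ by $\psi(x/\ell)^2$ changes the Fourier sum
over $x$ by $O(1/\ell)$. Hence
\[
\Omega=\frac{G^\gamma_{\alpha\alpha}}{\pi}\int|k|\,\widehat{\psi^2}(\ell k)\,dk
+O(\ell^{-3}).
\]
Since $\widehat{\psi^2}\ge0$, we have $|\Omega|\ge\ell^{-2}/K$ for $\ell\ge\ell_0$.

For an upper bound, let $s_n=2^{-n}\tau$ for $0\le n\le N$, where $1\le s_N<2$.
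Divide the strip $|k|\le1/\ell$ into $A_0=\{|\nu_\alpha|\le1/\tau\}$, the shells
$A_n=\{1/(2s_n)<|\nu_\alpha|\le1/s_n\}$ for $n\ge1$, and a remainder. The hypothesis
on $D_{\gamma|\alpha}$, together with (\ref{leak}) and $\la q^2\ra\le K$, gives
\[
\int_{A_n}\nu_\gamma^2\,dS_\gamma\le B\ell^{-3}s_n^{\theta-1},\qquad
S_q(A_n)\le K(s_n/\tau)^{1-\theta/2}.
\]
By (\ref{static}) and (\ref{leak}), the remainder obeys the bounds for $n=N$ up to a
constant. The Cauchy-Schwarz inequality on each piece yields
\[
|\Omega|\le K(B\ell^{-3}\tau^{\theta-1})^{1/2}\sum_{n\ge0}2^{-n\theta/4}.
\]
Comparing the two bounds on $|\Omega|$ proves the lemma.
\end{proof}

{\bf The tails control the widths.} Define
\begin{equation}\label{B}
B(\tau)=1+\sum_{\alpha\in\mathcal I}\int_{t_0}^\tau m_\alpha(t)\,t^{-\theta}dt .
\end{equation}

\begin{lemma}\label{lem3}
For every $\theta\in(0,1)$ there is a $\delta\in(0,c/2)$, independent of $t_0$, such
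that for all $\tau\ge t_0$
\[
\ell^2F_\alpha(\ell,s)\le KB(\tau)\,s^{1+\theta}
\qquad(\alpha\in\mathcal I,\ \ell>0,\ 0<s\le\tau).
\]
\end{lemma}

\begin{proof}
In this proof $K$ does not depend on $\delta\in(0,\min(1,c/2))$ or on $t_0$. We may
assume $B=B(\tau)<\infty$. Let $\Lambda$ be the supremum of
$\ell^2F_\alpha(\ell,s)/s^{1+\theta}$ over the stated range. It is finite by
(\ref{triv}).

Put $s_0=\max(2t_0,c^2t_0^2)$. For $s\le s_0$ the ratio is at most $Ks_0$, again by
(\ref{triv}). Now fix $s\in(s_0,\tau]$ and put
\[
b=\delta s,\qquad R=(\Lambda\delta^\theta+B)\,s^{1+\theta}.
\]
We show that $\ell^2F_\alpha(\ell,s)\le KR$ for every $\ell$.

\emph{Short waves, $\ell\le b$.} If $\ell^2\le s$, this follows from
$F_\alpha\le1$. Let $\ell^2>s$, so that $2\ell/c\ge t_0$. For $s'\le\ell$,
(\ref{DF}) gives $D_{\alpha|\alpha}(\ell,s')\le K\Lambda\ell^\theta$. For
$\ell\le s'\le s$ we combine (\ref{linear}), Lemma~\ref{lem1} and (\ref{strip}) to get
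\[
D_{\alpha|\alpha}(\ell,s')\le K\Lambda\ell^\theta
+K\sum_{\gamma\in\mathcal I}\int_{t_0}^sm_\gamma\,dt+K
\le K(\Lambda\ell^\theta+Bs^\theta).
\]
Inserting these bounds in (\ref{FD}) and using $\ell\le\delta s$ proves the claim.
By (\ref{Ff}) it follows that
\begin{equation}\label{short}
\int_{|k'|\le2^n/b}\bar f_\alpha(k')\,dk'\le KR\,(2^n/b)^3\qquad(n\ge0).
\end{equation}

\emph{Long waves, $\ell>b$.} Here we adapt Bernstein's inequality for band-limited
functions. For $0<|k|\le1/b$ let $g(y)=\chi(y/b)(1-\cos ky)$. The functions
$g(by)/(kb)^2$ have uniformly bounded supports and derivatives, so
$|\hat g(k')|\le Kk^2b^3(1+b|k'|)^{-4}$. As $g$ is even and $g(0)=0$,
\[
g(y)=-\frac1{2\pi}\int\hat g(k')(1-\cos k'y)\,dk' .
\]
The difference $1-\cos ky-g(y)$ vanishes for $|y|\le b$ and lies between $0$ and
$k^2y^2/2$.

For almost every $t\in[s/2,s]$ we have $m_\alpha(t)<\infty$, so
$C_{\alpha\alpha}(\cdot,t)$ is absolutely summable with sum $1$. Put $y=x-c_\alpha t$
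and sum against $C_{\alpha\alpha}$. Since $b\ge\delta t$ and $f_\alpha\ge0$,
\[
f_\alpha(k,t)\le Kk^2b^3\int\frac{f_\alpha(k',t)\,dk'}{(1+b|k'|)^4}
+\tfrac12k^2t^2m_\alpha(t).
\]
Averaging over $t$ and using (\ref{short}) gives
\[
\bar f_\alpha(k)\le Kk^2R\sum_{n\ge0}2^{-n}+k^2s\int_{s/2}^sm_\alpha\,dt\le Kk^2R .
\]
By (\ref{Ff}), the claim holds for $\ell>b$ as well.

Altogether, $\Lambda\le K\delta^\theta\Lambda+KB+Ks_0$. Choose $\delta$ so that
$K\delta^\theta\le1/2$. Then $\Lambda\le2K(1+s_0)B$.
\end{proof}

{\bf Proof of Theorem \ref{thm1}.} (a) Take $\delta$ from Lemma~\ref{lem3}, which
here covers all three modes. Assume $B=B(\tau)<\infty$ and put
$\ell^2=B\tau^{1+\theta}$. For large $\tau$ we have $\ell\ge\ell_0$ and
$2\ell/c\ge t_0$. Lemma~\ref{lem3} gives $F_+(\ell,s)\le Ks/\tau$ for $s\le\tau$.

It also gives $D_{0|+}(\ell,s)\le KBs^\theta$ for $s\le\tau$. For $s\le\ell$ this
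follows through (\ref{DF}), and for $s\ge\ell$ through Lemma~\ref{lem1} and
(\ref{strip}). Since $G^0_{++}\neq0$, Lemma~\ref{lem2} yields
\[
\tau^{1-\theta}\le KB^{3/2}\tau^{(1+\theta)/2},\qquad\text{that is,}\qquad
B\ge\tau^{1/3-\theta}/K .
\]
This is (\ref{main}). If the tail weights were $o(t^{-2/3})$, then (\ref{main})
would fail for large $t_0$.

(b) Choose $\theta_1\in(0,1/2)$ with $\theta_1>1-\beta$, and take $t_0$ large. With
the exponent $\theta_1$ the quantity (\ref{B}) is bounded. So Lemma~\ref{lem3} gives
$\ell^2F_\alpha(\ell,s)\le Ks^{1+\theta_1}$ for all $\alpha,\ell,s$.

Now take $0<\theta<(1-2\theta_1)/3$ and $\ell=\tau^{2/3}$, so that
$\ell^{\theta_1}=o(\tau^{1/3-\theta})$. Suppose (\ref{front}) fails. By (\ref{DF})
and Lemma~\ref{lem1}, there is a $B'\ge1$ with $B'=o(\tau^{1/3-\theta})$ such that
\[
D_{0|+}(\ell,s)+D_{-|+}(\ell,s)\le B's^\theta\qquad(1\le s\le\tau).
\]
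Then (\ref{linear}) and (\ref{FD}) give
$F_+(\ell,s)\le KB's^{1+\theta}/\ell^2\le Ks/\tau$. Lemma~\ref{lem2} implies
$B'\ge\tau^{1/3-\theta}/K$, a contradiction. \qed

{\bf Proof of Theorem \ref{thm2}.} Take $\delta$ from Lemma~\ref{lem3}. Call the two
brackets in (\ref{even}) $B_0$ and $B$, and assume they are finite. With
$\ell^2=B\tau^{1+\theta}$, Lemma~\ref{lem3} again gives $F_+(\ell,s)\le Ks/\tau$.

For the heat mode we use $f_0(k,t)\le k^2M(t)/2$ in (\ref{Ff}) when $s\ge2t_0$, and
(\ref{triv}) otherwise. This gives $\ell'^2F_0(\ell',s)\le KB_0s^{1+\theta}$ for all
$\ell'>0$ and $s\le\tau$. Also $m_0(t)\le M(t)/t^2$. As above, it follows that
$D_{0|+}(\ell,s)\le KB_0s^\theta$. Lemma~\ref{lem2} gives
$\tau^{1-\theta}\le KB_0B^{1/2}\tau^{(1+\theta)/2}$, which is (\ref{even}). \qed

{\bf Proof of Theorem \ref{thm3}.} By (\ref{Ff}),
$F_\alpha(\ell,s)\le Ks\ell^{-z_\alpha}=Ks/\tau$ and
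$F_\gamma(\ell',s)\le Ks\ell'^{-z_\gamma}$. Let $I$ be the left side of
(\ref{side}). Then (\ref{DF}) and Lemma~\ref{lem1} give
\[
D_{\gamma|\alpha}(\ell,s)\le K(\ell^{2-z_\gamma}+I)\,s^\theta\qquad(1\le s\le\tau).
\]
Lemma~\ref{lem2} yields
\[
\ell^{2-z_\gamma}+I\ge\frac{\tau^{1-\theta}}{K\ell}
=K^{-1}\ell^{(1-\theta)z_\alpha-1}.
\]
The first term on the left is negligible by the choice of $\theta$, which proves
(\ref{side}). The last assertion follows because the strip lies in the cone
$|x-c_\alpha t|\le ct/2$ and $\theta+1/z_\alpha<1$. \qed

\section{Discussion}

The L\'evy indices $5/3$ and $3/2$ were obtained in \cite{das} from fits at finite
times for five parameter sets. We have derived the corresponding tail exponents as
bounds from the equations of motion. For every quartic FPU potential and every
temperature, Theorem~\ref{thm1} covers all pressures but one, and Theorem~\ref{thm2}
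covers the remaining one. The two cases are separated by the symmetry of $V(r)+Pr$,
the criterion found in \cite{das}. In particular, anomalous tails are present in the
low-temperature regime where normal conduction has been reported. The proofs remain
valid if the chain has further, unknown conserved quantities.

Theorem~\ref{thm3} bears on the deviations seen in \cite{das}. If the predicted
damping exponents are correct, the heat correlation near the sound fronts exceeds
the L\'evy form by an unbounded factor along a sequence of times. The edge peaks are
then not merely a remnant of the initial overlap of the modes. Under the same
hypothesis, and with $G^+_{00}\ne0$, the sound correlation has a mass that is not
$o(t^{-3/5})$ around the heat peak. This exponent agrees with the mode-coupling decay
of the momentum current correlation \cite{beijeren,MS15}. The KPZ form then cannot
describe the absolute second moment. We have not proved that the core of the sound
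peak is skewed.

The inequality $z\le1+1/z_\alpha$ is saturated by the sound and heat exponents
$(3/2,5/3)$ and $(2,3/2)$. It is also saturated by the pair $(5/3,8/5)$, which
\cite{LLP26} favors for the symmetric chain. It therefore does not decide between
the two proposals for that case.

These results fall short of a derivation of (\ref{forms}). They are lower bounds in
a time-integrated sense, and they determine neither the scaling functions nor
$\lambda_s$ and $\lambda_e$. Theorem~\ref{thm1}(a) does not say which mode carries
the tail, and consequence (iii) indicates that the total is really of the larger
order $t^{-3/5}$. Finally, the Green-Kubo conductivity involves the signed second
moment of $C_{00}$. Its divergence does not follow from our bounds without control
of cancellations.

\section{Appendix}

{\bf Normal modes.} The currents of $r$, $p$ and $h$ are $-p(x)$, $-U'(r(x-1))$ and
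$-p(x)U'(r(x-1))$. Integration by parts gives $\la U'g(r)\ra=T\la g'(r)\ra$. Hence
$\la U'\ra=\la U'h\ra=0$ and $\la U'r\ra=T$, and all three currents are centered.

Let $\sigma^2$ be the variance of $h$. Define $\phi_0$, $a_0$, $c>0$ and a variable
$\rho$ of unit variance by
\[
\phi_0=\frac{h-\la h\ra}\sigma,\qquad a_0=\frac{{\rm Cov}(r,U)}\sigma,\qquad
r-\la r\ra=a_0\phi_0+\frac{\sqrt T}c\rho .
\]
Then $\rho$ is orthogonal to $\phi_0$ and $p$, and $\la U'\rho\ra=c\sqrt T$. The
sound modes are $\phi_\pm=(\pm p/\sqrt T-\rho)/\sqrt2$. The total current of
$\phi_\alpha$ has projection $c_\alpha\phi_\alpha$ on the conserved fields, so these
are the modes of \cite{spohn14,das}. Equation (\ref{rp}) holds with
$a_\pm=-\sqrt{T/2}/c$. Since $j_0(x)=-p(x)U'(r(x-1))/\sigma$,
\[
G^0_{++}=-\frac{\la p\,\phi_+\ra\la U'\phi_+\ra}{\sigma}=\frac{cT}{2\sigma}>0 .
\]

{\bf The coefficient $a_0$.} With $y=r+k_3/(3k_4)$ we have, up to a constant,
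\[
U=k_4\big(y^4/4+uy^2/2-vy\big),\qquad v=(P_*-P)/k_4,
\]
for some real $u$. If $v=0$, then ${\rm Cov}(y,U)=0$ by symmetry. Otherwise we may
assume $v>0$ after a reflection. We claim that the center of mass $\bar y(E)$ of the
set $\{U\le E\}$ is strictly decreasing for $E>\min U$.

This set has one or two components. If $[y_0-w,y_0+w]$ is a component with $w>0$,
equality of $U$ at its endpoints gives
\begin{equation}\label{mid}
y_0(y_0^2+w^2+u)=v .
\end{equation}

Suppose there is one component. Then $y_0>0$, because $U(y)<U(-y)$ for $y>0$. By
(\ref{mid}), $w^2=v/y_0-y_0^2-u$ is strictly decreasing in $y_0$. Since $w$ grows
with $E$, the center $\bar y=y_0$ decreases.

Suppose there are two components. The four roots of $U=E$ sum to zero, so the
midpoints are $\pm y_0$ with $y_0>0$. For the half-lengths $w_\pm$, equation
(\ref{mid}) gives $w_+^2-w_-^2=2v/y_0$. Therefore
\[
\bar y=y_0\,\frac{w_+-w_-}{w_++w_-}=\frac{2v}{(w_++w_-)^2},
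\]
which again decreases with $E$. The function $\bar y$ is continuous and $U$ has
finitely many critical values, so the claim follows.

Now let $E=U(y)+T\xi$, where $\xi$ is an independent exponential variable of mean
one. The joint density of $(y,E)$ is proportional to $e^{-E/T}$ on $\{U\le E\}$.
Given $E$, the variable $y$ is therefore uniform on this set. Hence
\[
{\rm Cov}(y,U)={\rm Cov}(y,E)={\rm Cov}(\bar y(E),E)<0,
\]
and $a_0\ne0$.

\begin{thebibliography}{99}
\bibitem{LLP03} S. Lepri, R. Livi and A. Politi, Phys. Rep. {\bf 377}, 1 (2003).
\bibitem{dhar08} A. Dhar, Adv. Phys. {\bf 57}, 457 (2008).
\bibitem{beijeren} H. van Beijeren, Phys. Rev. Lett. {\bf 108}, 180601 (2012).
\bibitem{spohn14} H. Spohn, J. Stat. Phys. {\bf 154}, 1191 (2014); arXiv:1305.6412.
\bibitem{popkov} V. Popkov, A. Schadschneider, J. Schmidt and G. M. Sch\"utz,
Proc. Natl. Acad. Sci. USA {\bf 112}, 12645 (2015); arXiv:1505.04461.
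\bibitem{das} S. G. Das, A. Dhar, K. Saito, C. B. Mendl and H. Spohn,
Phys. Rev. E {\bf 90}, 012124 (2014); arXiv:1404.7081.
\bibitem{LLP26} S. Lepri, R. Livi and A. Politi, arXiv:2602.15512 (2026).
\bibitem{JKO} M. Jara, T. Komorowski and S. Olla,
Commun. Math. Phys. {\bf 339}, 407 (2015).
\bibitem{SSS} K. Saito, M. Sasada and H. Suda,
Commun. Math. Phys. {\bf 372}, 151 (2019).
\bibitem{doyon} B. Doyon, J. Stat. Phys. {\bf 186}, 25 (2022); arXiv:1912.01551.
\bibitem{mazur} P. Mazur, Physica {\bf 43}, 533 (1969).
\bibitem{prosen} T. Prosen, Phys. Rev. E {\bf 89}, 012142 (2014); arXiv:1310.8629.
\bibitem{LLL} O. E. Lanford, J. L. Lebowitz and E. H. Lieb,
J. Stat. Phys. {\bf 16}, 453 (1977).
\bibitem{BM} P. Butt\`a and C. Marchioro, arXiv:1602.01294 (2016).
\bibitem{MS15} C. B. Mendl and H. Spohn, J. Stat. Mech. P03007 (2015);
arXiv:1412.4609.
\end{thebibliography}

\end{document}
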